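\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\PSS}{PSS}

\title{The Floer--quantum--PSS package for monotone Lagrangians\\ of arbitrary minimal Maslov number}
\author{Claude}
\date{Autonomous unpublished manuscript}

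\begin{document}
\maketitle

\begin{abstract}
We construct Floer homology, quantum homology, and a PSS isomorphism of unital algebras between them for closed monotone Lagrangians, with no restriction on the minimal Maslov number and no unobstructedness assumption. The new case is that of minimal Maslov number one. There the usual boundary operator is corrected by a term which attaches holomorphic disks of Maslov index one to the boundary of a capping. The construction works over every commutative ring under Zapolsky's condition on the second Stiefel--Whitney class, and without this condition in characteristic two. We show that the condition cannot be dropped over any other ring. As an application, we prove that the standard monotone Klein bottle in $S^2\times S^2$ is not displaceable.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

Since the work of Oh \cite{Oh}, the Floer homology of a monotone Lagrangian $L$ has been studied under the assumption that its minimal Maslov number $N_L$ is at least two. Under this assumption Biran and Cornea \cite{BC07,BC09} identified it with Lagrangian quantum homology by a map of Piunikhin--Salamon--Schwarz type. Zapolsky \cite{Z} constructed this map over arbitrary rings, subject to a condition on $w_2(TL)$, and proved that it is an isomorphism of unital algebras.

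When $N_L=1$, disks of Maslov index one bubble off from one-parameter families of Floer strips, and the count of strips need not square to zero. The general theory of \cite{FOOO} applies only if the resulting obstruction can be cancelled, which is not always possible.

In this paper we determine what becomes of the theorem of \cite{Z} when its two hypotheses on a monotone Lagrangian are removed.
\begin{itemize}
\item The hypothesis $N_L\geq 2$ is unnecessary. The theorem holds for $N_L=1$, with the same generators and a corrected boundary operator.
\item The hypothesis on $w_2$ is necessary. Without it the theorem fails over every ring in which $2\neq0$.
\item The corrected homology can be nonzero for an obstructed Lagrangian. We show this for a Klein bottle.
\end{itemize}

\subsection{Main result}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Let $L\subset M$ be a closed connected \textbf{monotone} Lagrangian, so that $\omega=\tau\mu$ on $\pi_2(M,L)$, where $\mu$ is the Maslov class and $\tau>0$. \textbf{We put no condition on $N_L$.} The following assumption is from \cite{Z}.

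\medskip
\noindent\textbf{(O)} The composition $\pi_3(M,L)\to\pi_2(L)\xrightarrow{w_2(TL)}\Z_2$ is zero.
\medskip

Let $CF_*(H:L)$ be the free $R$-module of \cite{Z} with a generator for each chord of a nondegenerate Hamiltonian $H$ with a homotopy class of cappings. Let $QC_*(\cD:L)$ be the one with a generator of degree $|q|-\mu(A)$ for each critical point $q$ of a Morse function on $L$ and each $A\in\pi_2(M,L,q)$.

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring. Assume that \textup{\textbf{(O)}} holds or that $2=0$ in $R$. For regular auxiliary data, the operator $\partial=m+\delta$ defined in \S\ref{ss:identities} is a differential on $CF_*(H:L)$ and on $QC_*(\cD:L)$. The homologies $HF_*(L)$ and $QH_*(L)$ do not depend on the auxiliary data and are unital associative $R$-algebras. There is a canonical isomorphism of unital algebras
$$\PSS\colon HF_*(L)\to QH_*(L)\,.$$
\end{thm}

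If $N_L\geq2$, then $\delta=0$ and $HF_*(L)$ is the algebra of \cite{Z}, so Theorem \ref{thm:main} extends \cite[Theorem 1.3]{Z}, the main theorem of that paper.

To state the converse, call a complex of \textbf{quantum type} if it has the following properties. It is free over $R$ on the pairs $(q,A)$, graded as above. Its differential does not decrease $\mu(A)$. The part of the differential which preserves $\mu(A)$ is a direct sum of Morse differentials with local coefficients, and the summand with $A=0$ has trivial coefficients. Every way of assigning signs to pearly trajectories which gives a deformation of the Morse complex produces a complex of this kind.

\begin{thm}\label{thm:O}
The torus $T^{12}$ contains a displaceable monotone Lagrangian $L\cong U(3)/O(3)$ with $N_L=4$ such that, over every commutative ring in which $2\neq0$, every complex of quantum type for $L$ has nonzero homology. Hence no such complex is quasi-isomorphic to a complex generated by the chords of a displacing Hamiltonian.
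\end{thm}

For the application, give both factors of $\C P^1\times\C P^1$ the Fubini--Study form of area one, and put $h(z)=(|z|^2-1)/(|z|^2+1)$. The Klein bottle below appears in \cite{Evans}.

\begin{thm}\label{thm:klein}
Let $L=\{(x,y)\in\C P^1\times\C P^1\,|\,h(x)=2h(y),\ x^2y\in[0,\infty]\}$. Then $L$ is a monotone Lagrangian Klein bottle with $N_L=1$, and the boundaries of its Maslov one disks add up to a nonzero class in $H_1(L;\Z_2)$. Nevertheless $QH_*(L)\neq0$ over $\Z_2$. In particular $L$ meets its image under every Hamiltonian diffeomorphism.
\end{thm}

\begin{rem}
We prove nothing for non-monotone Lagrangians, and the statement does not extend to them as it stands. By \cite{EEMS} there is a Lagrangian $S^1\times S^2\subset\C^3$ with zero Maslov class. Its capped critical points have degrees between $0$ and $3$. A unit represented by a nonzero chain of degree $3$ could therefore not be a boundary, although this Lagrangian is displaceable.
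\end{rem}

\subsection{Overview of the construction}

The boundaries of Maslov one disks sweep out a cycle of codimension one in $L$, which we call the wall. A one-parameter family of strips ends with a bubble at each point where the boundary of a rigid strip crosses the wall. The boundary of a capping also crosses the wall. We define $\delta$ by attaching a disk to the capping at each crossing. If $m$ counts rigid strips, then $m\delta+\delta m$ counts the same crossings as the bubbling does, and the two cancel in $(m+\delta)^2$.

What remains is $\delta^2$ together with the Maslov two disks through the two ends of a chord. These cancel by a wall-crossing formula. A direct proof would involve double covers of Maslov one disks, which are not regular. We avoid them by deducing the formula from the fact that the unit of a suitable quantum complex is a cycle.

Our pearls are strips for a $t$-dependent almost complex structure. With a fixed structure, the transversality argument of \cite{BC07} requires $N_L\geq2$.

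\subsection{Relation with previous results and constructions}

We take the generators, the canonical orientations and the formalism of operations from \cite{Z}. The cancellation of Maslov two bubbles when $N_L=2$ goes back to \cite{Oh}, and to \cite[\S6]{Z} for the canonical complexes. Pearls with a $t$-dependent structure are treated by Schm\"aschke \cite{Sch}, whose Floer homology assumes minimal Maslov number at least three. Our Lemma \ref{lem:regular} refines the shortening argument of Biran--Cornea.

The idea of absorbing disk bubbles into the coefficients is due to Fukaya \cite{Fuk} and to Cornea--Lalonde \cite{CL}. It was developed for oriented spin Lagrangians in $\C^n$, using virtual techniques, by Irie \cite{Irie} and recently by Li \cite{Li}. The operator $\delta$ is the effect on zero-dimensional homology of the string bracket with the space of Maslov one disks; for surfaces it is a version of the Goldman bracket \cite{Gol}. Equation \eqref{eq:wall} is reminiscent of wall-crossing for Maslov zero disks \cite{Aur}.

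Beyond the monotone case, Floer homology over $\Z$ or finite fields is constructed in \cite{FOOO13} for spherically positive manifolds, and by Rabah \cite{Rab} in general. Both require unobstructedness, and \cite{Rab} concerns relatively spin Lagrangians, for which $N_L\neq1$. Kedar--Solomon \cite{KS} construct curved $A_\infty$ algebras for non-orientable Lagrangians. Rezchikov \cite{Rez} defines an integral Floer theory with twisted loop space coefficients for oriented exact Lagrangians that need not be Pin. We know of no earlier construction that covers all monotone Lagrangians with $N_L=1$.

The use of a rank two local system over $\Z_2$ in \S\ref{ss:klein} follows Konstantinov \cite{Kon}. Lagrangians closely related to that of Theorem \ref{thm:O} were studied with $\Z_2$ coefficients by Iriyeh \cite{Iriyeh}.

\subsection{Overview of the paper}

In \S\ref{s:det} we define $\delta$. In \S\ref{s:complexes} we treat the Floer and quantum moduli spaces together and derive the chain-level identities. In \S\ref{s:PSS} we prove Theorem \ref{thm:main}, except for $\partial^2=0$, which is proved in \S\ref{s:square}. Theorems \ref{thm:klein} and \ref{thm:O} are proved in \S\ref{s:examples}.

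\section{Determinant lines and disks of low Maslov index}\label{s:det}

This section sets up the orientation modules and defines two counts of disks: the operator $\delta$ in Maslov index one, and the element $w$ in Maslov index two. Determinant lines are graded by the index and obey the Koszul rule, as in \cite[\S2]{Z}. We work over $\Z$ without assuming \textbf{(O)}, and tensor with $R$ at the end.

\subsection{Orientation modules}\label{ss:modules}

Let $\cJ$ be the contractible space of compatible almost complex structures, and put $X=L\times\cJ$. A \textbf{datum} $\cD$ is one of the following, where $(J_t)_{t\in[0,1]}$ is a path in $\cJ$.
\begin{itemize}
\item A \textbf{Floer datum} $(H,J_t)$, with $H$ nondegenerate. Its \textbf{orbits} are the chords of $H$ which are trivial in $\pi_1(M,L)$.
\item A \textbf{quantum datum} $(f,\rho,J_t)$, with $(f,\rho)$ a Morse--Smale pair on $L$. Its orbits are the critical points of $f$, viewed as constant chords. We write $\cS(q)$, $\cU(q)$ for the stable and unstable manifolds of the negative gradient flow.
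\end{itemize}
An orbit $y$ has two \textbf{corners} $y_i=(y(i),J_i)\in X$, $i=0,1$.

Consider a disk with $k$ negative boundary punctures (inputs) and one positive boundary puncture (the output), each carrying a datum. A \textbf{diagram} $v$ is a map from this surface to $M$, with boundary on $L$ and asymptotic to orbits, together with a map from the boundary to $\cJ$ which equals $J_0$ and $J_1$ on the two sides of each end. Each boundary component, with its boundary orientation, gives a path in $X$ between two corners. We call these paths the \textbf{arcs} of $v$. A diagram with $k=0$ and output $y$ is a \textbf{capping}; its arc runs from $y_1$ to $y_0$.

Let $D_v$ be the formal linearization of \cite[\S3.4]{Z}. A puncture at a critical point $q$ is treated as a marked point, where sections take values in $T_q\cU(q)$ for an input and in $T_q\cS(q)$ for the output. Gluing the output of $v'$ to the $j$-th input of $v$ gives a diagram $v\circ_jv'$ and an associative isomorphism
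$$\det D_v\otimes\det D_{v'}\cong\det D_{v\circ_jv'}\,.$$
At a critical point this is defined by deforming $T_q\cS(q)\oplus T_q\cU(q)$ to the diagonal; see \cite[\S\S3.2, 4.1, 4.2.2]{Z}.

Let $\cC(y^1,\dots,y^k;y)$ be the zeroth homology of the space of diagrams with these asymptotics, with coefficients in the orientations of $\det D_v$. Its elements are combinations of homotopy classes of oriented diagrams, and reversing the orientation changes the sign. We write $\cC(y)$ when $k=0$, and set
$$C_*(\cD)=\bigoplus_y\cC(y)\,,\qquad\deg=n-\ind\,.$$
Signs are always computed with the index. An oriented diagram acts on cappings by gluing, with its own orientation placed first. The stationary strip at $y$ has an invertible operator; with the positive orientation it gives the identity $1_y$.

By \cite[\S\S3.7.1, 4.2.1]{Z}, each component of the space of cappings has fundamental group $\pi_3(M,L)$, and the monodromy of $\det D_v$ is the homomorphism in \textbf{(O)}. So each component contributes $\Z$ to $C_*(\cD)$ if \textbf{(O)} holds, and $\Z_2$ otherwise. Under the hypothesis of Theorem \ref{thm:main}, $C_*(\cD)\otimes R$ is therefore $CF_*(H:L)$ or $QC_*(\cD:L)$.

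For a disk $u\colon(D^2,\partial D^2,1)\to(M,L,q)$, let $\lambda(u)$ be the determinant line of $D_u$ restricted to the sections vanishing at $1$. Its degree is $\mu(u)$. Let $\cA_q$ be the zeroth homology of the space of such disks, with coefficients in the orientations of $\lambda$. The groups $\cA_q$ form a local system on $L$, which we pull back to $X$. For a path $\alpha$ we denote the transport by $T_\alpha\colon\cA_{\alpha(1)}\to\cA_{\alpha(0)}$.

If a boundary point of $v$ maps to $q$, we can attach $u$ there, keeping the $\cJ$-component constant along $\partial u$. The exact sequence
$$0\to D_u|_{\{\xi(1)=0\}}\to D_u\sharp D_v\to D_v\to0$$
gives $\det D_{u\sharp v}\cong\lambda(u)\otimes\det D_v$. This defines $b\sharp v$ for $b\in\cA_q$, and likewise an associative product on $\cA_q$. Sliding the attaching point along an arc transports $b$ along that arc.

\subsection{Disks of Maslov index one}\label{ss:one}

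By monotonicity, nonconstant holomorphic disks have $\mu\geq1$ and nonconstant holomorphic spheres have $c_1\geq1$. We use Lazzarini's theorem \cite{Laz}, in the form given in \cite[\S3.2]{BC07}. For every nonconstant $J$-holomorphic disk $u$ there are simple disks $v_i$ and positive integers $k_i$ such that $[u]=\sum k_i[v_i]$ in $H_2(M,L)$ and $u(\partial D^2)\subset\bigcup v_i(\partial D^2)$; and $u$ is simple if $\sum k_i=1$.

It follows that Maslov one disks are simple. They have the least possible area, so they form compact families over compact subsets of $\cJ$. The \textbf{wall} is the closed set of pairs $(q,J)\in X$ such that $q$ lies on the boundary of a $J$-holomorphic disk of Maslov index one.

Let $G=\operatorname{Aut}(D^2,1)$, and orient its Lie algebra $\mathfrak g$ by the identification $\mathfrak g\cong T_0D^2=\C$. Let $\alpha(t)=(q(t),J(t))$ be a path whose endpoints are off the wall. A \textbf{crossing} of $\alpha$ is a pair $(t,u)$, modulo $G$, where $u$ is a $J(t)$-holomorphic disk of Maslov index one with $u(1)=q(t)$. The linearization of these conditions in $(t,u)$ is an operator $E_u$ of index two, with $\det E_u=\det(\R\partial_t)\otimes\lambda(u)$. The crossing is \textbf{transverse} if $E_u$ is onto. Then $\ker E_u=\mathfrak g$, which gives an orientation $o_u$ of $\lambda(u)$. We allow one overall sign in this definition, to be fixed in the proof of Proposition \ref{prop:signs}.

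Since the disks are simple, a generic path has finitely many crossings, all transverse. Put
$$\kappa(\alpha)=\sum_{(t,u)}T_{\alpha|_{[0,t]}}(u,o_u)\in\cA_{\alpha(0)}\,.$$

\begin{lemma}\label{lem:kappa}
The element $\kappa(\alpha)$ depends only on the homotopy class of $\alpha$ with fixed endpoints. For a concatenation at a point off the wall, $\kappa(\alpha\alpha')=\kappa(\alpha)+T_\alpha\kappa(\alpha')$.
\end{lemma}
\begin{proof}
The crossings of a generic homotopy form a compact one-manifold. Its boundary consists of the crossings of the two paths, because the fixed endpoints are off the wall. Its tangent line is identified with $\lambda(u)$ by the orientations of $\mathfrak g$ and of the parameter square. The inward orientation gives $o_u$ on one side of the square and $-o_u$ on the opposite side, up to a common sign. Along a component, the class of the oriented disk transported to $\alpha(0)$ is constant. This proves the first claim. The second follows from the definition.
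\end{proof}

Suppose that all corners are off the wall. For an oriented diagram $v$ define
$$\delta v=\sum_{\text{arcs }\alpha\text{ of }v}\kappa(\alpha)\sharp v\,,$$
where $\kappa(\alpha)$ is attached at the beginning of $\alpha$. Equivalently, we attach a disk at each crossing and take the sum. By Lemma \ref{lem:kappa}, $\delta$ is a well-defined operator on the groups $\cC$, and it raises the index by one. The crossings of $v\circ_jv'$ are those of $v$ together with those of $v'$, and $\lambda(u)$ is odd. Hence
\begin{equation}\label{eq:leibniz}
\delta(v\circ_jv')=(\delta v)\circ_jv'+(-1)^{\ind v}\,v\circ_j\delta v'\,.
\end{equation}

\subsection{Disks of Maslov index two}\label{ss:two}

Call $J$ \textbf{regular} if its simple disks with $\mu\leq2$ and its spheres with $c_1=1$ are regular, and the evaluation map of these spheres is transverse to $L$. Call $(q,J)\in X$ \textbf{good} if $J$ is regular and
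\begin{itemize}
\item $(q,J)$ is off the wall, and no sphere with $c_1=1$ passes through $q$;
\item $q$ is a regular value of the boundary evaluation map on simple Maslov two disks.
\end{itemize}
A generic $J$ is regular, and for regular $J$ almost every $q$ is good.

Let $(q,J)$ be good. By Lazzarini's theorem, a non-simple Maslov two disk has its boundary on the wall. So does a nodal disk with two nonconstant disk components. Hence the Maslov two disks with $u(1)=q$ are simple and regular, and there are finitely many modulo $G$. The line $\lambda(u)=\det\mathfrak g$ of each is oriented. Their sum is an element
$$w(q,J)\in\cA_q\,,$$
again up to one overall sign, to be fixed in the proof of Proposition \ref{prop:signs}.

\section{The Floer and quantum complexes}\label{s:complexes}

Here we describe the moduli spaces of dimension zero and one, for both kinds of data at once. The results of the section are the identities \eqref{eq:MC}--\eqref{eq:homotopy} and Lemma \ref{lem:small}. Nothing in it uses $\partial^2=0$.

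\subsection{Moduli spaces}

For a quantum datum, a \textbf{strip} is a finite energy solution of $\partial_su+J_t\partial_tu=0$ on $\R\times[0,1]$ with boundary on $L$. It converges exponentially to points $u(\pm\infty)\in L$. An \textbf{edge} is a segment of a negative gradient line, of length $\ell\geq0$ or semi-infinite. A \textbf{chain} is a possibly empty sequence of nonconstant strips $u_i$, each taken up to translation, with $u_i(+\infty)$ joined to $u_{i+1}(-\infty)$ by a finite edge.

A \textbf{core} is a solution of $(du-X_K)^{0,1}=0$ on a punctured disk as in \S\ref{ss:modules}, for a perturbation datum $(K,I)$ in the sense of \cite[\S3.5]{Z}. Thus $K$ is a Hamiltonian-valued one-form which vanishes on $L$ along the boundary, and $I$ is a domain-dependent almost complex structure. On an end, $(K,I)$ equals $(H_t\,dt,J_t)$ for a Floer datum and $(0,J_t)$ for a quantum datum.

We use four types of \textbf{configurations}.
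\begin{itemize}
\item[(T)] \emph{Trajectories.} For a Floer datum these are the nonstationary Floer strips modulo translation. For a quantum datum they are chains joined to critical points by semi-infinite edges at both ends. An empty chain here means a nonconstant gradient line modulo translation.
\item[(C)] \emph{Cores with legs.} At each quantum puncture the core is joined to a critical point by a chain, whose outermost edge is semi-infinite.
\item[(H)] The same, for surfaces and perturbation data depending on $r\in[0,1]$.
\item[(G)] Two cores with legs, where the output of the first and the $j$-th input of the second carry the same datum. These two ends have no legs. Either the surfaces are glued along them with a neck of length $r\in[r_0,\infty)$, or the datum is quantum and the cores are joined by a chain with finite edges.
\end{itemize}

A configuration $P$ determines a diagram: replace each edge by a strip independent of $t$, with $J_0$ and $J_1$ on its sides. Let $D_P$ be the sum of the linearized operators of the components, with matching conditions given by the linearized flow along edges of fixed length. Shrinking the edges identifies $\det D_P$ with the line of the diagram. This is compatible with gluing: when an edge breaks at $q$, the graph of the linearized flow converges to the sum of the tangent spaces of $\cS(q)$ and $\cU(q)$. For both facts see \cite[\S4.2.2]{Z}; they do not depend on $N_L$.

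The virtual dimension is $\ind P-1$ in type (T), $\ind P$ in type (C), and $\ind P+1$ in types (H) and (G). We call $P$ \textbf{rigid} if it is zero.

\subsection{Transversality}

We require the following of the data.
\begin{itemize}
\item[(R1)] All corners are good, and for no orbit $y$ and no $t$ does a $J_t$-holomorphic sphere with $c_1=1$ pass through $y(t)$.
\item[(R2)] All moduli spaces of virtual dimension at most one are transversely cut out. So are their subspaces where some edges have length zero, or where $r$ is an endpoint of its interval.
\item[(R3)] The arcs of rigid configurations have only transverse crossings, and none of them is at an endpoint of an edge.
\end{itemize}

\begin{lemma}\label{lem:regular}
Generic data satisfy these conditions. For such data at the punctures, perturbation data satisfying them are dense, and any two are joined by a family satisfying them. In the quantum case we may take $f$ to have a unique maximum, and prescribe its corners to be any two good points $(q,J_0)$, $(q,J_1)$.
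\end{lemma}
\begin{proof}
\emph{Step 1.} Choose $J_0,J_1$ regular and, in the Floer case, such that the corners are good. In the quantum case, move $(f,\rho)$ by a generic diffeomorphism of $L$. Then the corners are good, and all the manifolds $\cU(q)$, $\cS(q)$, $\cU(q)\cap\cS(q')$ are transverse to the evaluation maps of the Maslov one disks of $J_0$ and $J_1$. A prescribed maximum is off the wall, so the diffeomorphism can be taken to be the identity near it.

\emph{Step 2.} Now vary $J_t$ for $0<t<1$. The spheres with $c_1=1$ and one marked point, together with $t$, form a space of dimension $2n-1$. So (R1) holds generically.

Call a chain \textbf{reduced} if no two of its strips are translates of each other. For such a tuple of strips, the regular points of each strip are dense \cite[Proposition 6.13]{Sch}. These are the points $(s,t)$ where $\partial_su\neq0$ and whose image is attained at no other point of the tuple with the same $t$. For a Floer strip this is the argument of \cite{FHS}. An element annihilating the image of the universal linearized operator vanishes near a regular point, and so vanishes everywhere by unique continuation. This remains true when sections are required to vanish at finitely many points. Hence the universal moduli space of reduced tuples is a manifold, and evaluation at all the limits $u_i(\pm\infty)$ and at one more boundary point is a submersion.

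The same holds for cores if we vary $K$ on an open subset of the interior. Before doing so, we choose $I$ so that the Maslov one disks of $I$ along the boundary form a regular family.

Conditions (R2) and (R3) are incidence conditions on these evaluation maps. For gradient lines, and for crossings on semi-infinite edges, we also use Step 1. We apply the Sard--Smale theorem first to the chains of each datum, with ends free or attached to critical points. We then apply it to the cores, relative to the resulting spaces of chains. This gives (R2) and (R3) for all configurations whose chains are reduced, even if the same strip occurs in two different chains. The argument works in every dimension. It also works for \textbf{loose} configurations, in which the finite edge lengths are arbitrary real numbers.

\emph{Step 3.} We show that in virtual dimension at most one all chains are reduced. Suppose that $u_i=u_j$ in one chain of a loose configuration, with $i<j$.
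\begin{itemize}
\item If $j>i+1$ or $\mu(u_i)\geq2$, delete $u_{i+1},\dots,u_j$.
\item If $j=i+1$ and $\mu(u_i)=1$, then $u_i(+\infty)$ and $u_i(-\infty)$ lie on one flow line. The edges before $u_i$ and after $u_{i+1}$ lie on the same line. Delete both strips and merge the edges, allowing the length to be negative.
\end{itemize}
In either case we get a loose configuration whose virtual dimension is smaller by at least two. Repeating this gives a reduced loose configuration of negative virtual dimension. By Step 2, the only possibility is the constant gradient line at a critical point $q$, whose virtual dimension is $-1$. The original configuration then consists of two copies of a Maslov one strip $u$ with $u(\pm\infty)=q$. These are $2n$ conditions on a space of dimension $n$, so generically there is no such strip.

Finally, in type (G) we keep the glued perturbation data for large $r$ and perturb only for bounded $r$. By the compactness and gluing argument below, which uses only the regularity of the limits, the solutions with large $r$ and virtual dimension at most one are glued from regular rigid limits, and are regular.
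\end{proof}

From now on all data are \textbf{regular}, meaning that they satisfy (R1)--(R3). For a quantum datum we include the transversality of reduced chains obtained in Step 2.

\subsection{Compactness and gluing}

We use two standard analytic results. First, a sequence of solutions of bounded energy has a subsequence converging to a broken configuration with trees of disks and spheres attached. Second, a rigid configuration with one breaking or one boundary node, which is transversely cut out together with its matching condition, is the limit of exactly one end of the adjacent moduli space. See \cite{Fra,Sch} for compactness, \cite[\S7]{Sch} for gluing along strip-like ends, and \cite[\S4]{BC07}, \cite[Chapter 7]{FOOO} for gluing at a boundary node.

\begin{lemma}\label{lem:ends}
For given asymptotics there are finitely many rigid configurations. A one-dimensional moduli space has finitely many ends, corresponding to the following limits.
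\begin{itemize}
\item[(a)] A rigid trajectory $u$ breaks off at the output or at an input, leaving a rigid configuration $P$ of the same type.
\item[(b)] The parameter $r$ reaches a finite endpoint of its interval, or a configuration of type \textup{(G)} breaks at an orbit into two rigid configurations of type \textup{(C)}.
\item[(c)] A configuration with one edge of length zero. It occurs twice: once when the edge shrinks, and once when a neck in a strip or a core becomes infinitely long.
\item[(d)] A rigid configuration $P$ with a Maslov one disk attached at a crossing. If the crossing is on an edge, the disk is attached to a constant strip inserted there.
\item[(e)] In type \textup{(T)} only, the stationary strip at an orbit $y$, with one of the disks counted by $w(y_0)$ or $w(y_1)$ attached on the corresponding side.
\end{itemize}
\end{lemma}
\begin{proof}
By monotonicity, the asymptotics and the index bound the energy, and hence the number of nonconstant strips. Take a limit of configurations of virtual dimension $d\leq1$. Let $\beta$ be the total Maslov index of its bubbles, a sphere counting as $2c_1$. Delete the bubbles, and then the constant strips and stationary trajectories.

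Suppose that something remains. Let $c$ be the number of its breakings, edges of length zero, and conditions that $r$ is an endpoint. Then (R2) gives $\beta+c\leq d$. If $\beta=0$, we get no degeneration or one of (a)--(c). Otherwise $d=\beta=1$ and $c=0$. There is then a single bubble, which is a Maslov one disk, and the remaining configuration $P$ is rigid. The bubble is not attached at a corner, by (R1), or at an endpoint of an edge, by (R3). This is (d).

Suppose that nothing remains. Then the limit is stationary at an orbit $y$, and $d=\beta-1$. By (R1) there is no sphere and no Maslov one disk in the limit. So $d=1$, and we have (e).

All these limits are transversely cut out. For (d) this is (R3), and for (e) it holds because the corners are good. The gluing theorem now applies.
\end{proof}

\subsection{Orientations}

Let $V$ be the space of variations of the parameters of $P$, that is, of the finite edge lengths and of $r$. Let $\fa$ be the Lie algebra of translations of its strips, where a gradient line counts as one strip. The tangent space to the moduli space $\mathcal M$ is the middle cohomology of a complex
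$$\fa\to\dom D_P\oplus V\to L^p\,.$$
Therefore
$$\det T_P\mathcal M=\det D_P\otimes\fp\,,\qquad\fp=\det V\otimes(\det\fa)^\vee\,.$$
Any linear map $\sigma\colon\fa\to V$ identifies $\fp$ with $\det\coker\sigma\otimes(\det\ker\sigma)^\vee$. We use the \textbf{shift rule}: the translation $u(s,t)\mapsto u(s+\epsilon,t)$ lengthens the finite edge before $u$ by $\epsilon$, and shortens the finite edge after $u$ by $\epsilon$.

In type (T), this $\sigma$ is onto, and its kernel is spanned by the simultaneous translation. In type (C) it is bijective. In types (H) and (G) it is injective, and its cokernel is spanned by $\partial_r$ or by the increase of the total length of the connecting chain. These vectors orient $\fp$, and we obtain
$$\det T_P\mathcal M\cong\det D_P\,.$$
A rigid configuration $P$ thus acquires an orientation $o_P$ and defines an element of $\cC$. A rigid Floer strip is oriented by $\partial_su$, and for Floer data these are the orientations of \cite[\S3.7.3]{Z}.

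An end of a one-dimensional moduli space also defines an element of $\cC$, through the inward orientation. We call it the contribution of the end. The two ends of a component have opposite contributions.

\begin{prop}\label{prop:signs}
The ends in Lemma \ref{lem:ends} contribute as follows.
\begin{itemize}
\item[(a)] $u\circ P$ at the output, and $-(-1)^{\ind P}P\circ_ju$ at the $j$-th input.
\item[(b)] $P$ at the lower endpoint of $r$, $-P$ at the upper endpoint, and $-P''\circ_jP'$ for a pair of cores.
\item[(c)] The two ends with the same limit cancel.
\item[(d)] In total $\delta P$, for each rigid $P$.
\item[(e)] In total $w(y_0)\sharp1_y-w(y_1)\sharp1_y$, for each orbit $y$ of either kind.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Cases (a)--(c).} The statement about endpoints of $r$ holds because $\fp$ is oriented by $\partial_r$. In the other cases let $\nu$ be the length of the neck or edge which degenerates. Let $\fa'$, $V'$, $D'$ belong to the limit. Near the end, gluing identifies the tangent complex, up to an acyclic summand, with
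$$\fa'\to\dom D'\oplus V'\oplus\R\partial_\nu\to L^p\,,$$
and $\partial_\nu$ spans its cohomology. If $\nu$ is the length of a neck, the component $\fa'\to\R\partial_\nu$ is given by the shift rule: translating an adjacent piece and changing $\nu$ by this rule leaves the glued solution unchanged. If $\nu$ is the length of an edge, we may deform this component to the shift rule without changing orientations. In both cases $\fp$ is oriented by the shift rule on $\fa'\to V'\oplus\R\partial_\nu$.

In (c) the two complexes are thus the same. The vector $\partial_\nu$ points inward for the edge and outward for the neck, so the contributions cancel. For the pair of cores in (b), $\fp$ is oriented by the outward vector $\partial_\nu$ and both pieces have index zero.

In (a), first cancel the finite edges of $u$ against its relative translations. What remains is one translation, and a vector $\partial_su$ representing $o_u$. At the output this translation is sent to $\partial_su+\partial_\nu$. So $\partial_su\equiv-\partial_\nu$ points inward, and $o_u\otimes o_P$ is the inward orientation. At an input it is sent to $\partial_su-\partial_\nu$, so $\partial_su$ points outward. In $o_P\otimes o_u\otimes\fp$ we must also move $o_u$ past $\fp$, whose parity is $\ind P$. This gives the stated sign.

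\emph{Case (d).} Let $E_P$ be the linearization at $P$, with the parameters included and the translations removed by slices. It is invertible. Suppose first that the bubble $u$ is attached at a boundary point $z$ of a component of $P$.

Add an interior marked point $p$ to the bubble. Constrain it to a local submanifold of codimension two, transverse to $u$ and cooriented by $du$. This removes the action of $G$. For a glued solution, $p$ is a point of the domain near $z$. Adding $p$ with its constraint does not affect orientations, since both are two-dimensional and compatibly oriented. Write the variations of $p$ as $\R\partial_z\oplus\R\mathbf n$, where $\partial_z$ is the positive tangent to the boundary and $\mathbf n$ is the inward normal. The bubble forms when $p$ reaches the boundary, so $\mathbf n$ is the inward direction of the moduli space.

Without the variable $\mathbf n$, the linearization at the nodal solution is block triangular. Its diagonal blocks are $E_P$ and the restriction of $E_u$ to a slice for $G$; the latter contains the variable $\partial_z$. Both blocks are invertible and of index zero, and $o_P$, $o_u$ are defined by their positive orientations. Hence $o_u\otimes o_P$ corresponds to $\epsilon\,\mathbf n$, where the sign $\epsilon$ depends only on conventions, and not on $P$, its type, $z$ or $u$. We fix the overall sign in \S\ref{ss:one} so that $\epsilon=1$.

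Suppose next that the bubble is attached to a constant strip on an edge. There is now one more translation $\mathsf t$, and one more variable $\partial_x$, which moves the constant strip forward along the edge. Let $\partial_s$ denote the forward motion of the node along the strip. In the actual complex, $\mathsf t\mapsto-\partial_s$, and $\partial_x$ is sent to the derivative $\dot E$ of the bubble equation along the edge. For $0\leq c\leq1$ consider the complexes with
$$\mathsf t\mapsto c\,\partial_x-(1-c)\partial_s\,,\qquad\partial_x\mapsto(1-c)\dot E\,,\qquad\partial_s\mapsto c\,\dot E\,.$$
They all have the same cohomology. At $c=1$, $\mathsf t$ cancels against $\partial_x$ by the shift rule, and moving the node moves the point of attachment along the edge in the same direction. This is the situation already treated. On a gradient line the same argument applies, with $\partial_x$ the velocity of the line. Summing over all crossings gives $\delta P$.

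\emph{Case (e).} Use the marked point $p$ as before. The operator of the stationary strip and the operator of the bubble on a slice are both invertible, and $\partial_z$ cancels against the translation of the strip. This translation moves the node by $-\partial_z$ on the side $t=0$ and by $+\partial_z$ on the side $t=1$. So the two sides contribute with opposite signs, which are the same for Floer and quantum data. We fix the overall sign in \S\ref{ss:two} so that the side $t=0$ is positive.
\end{proof}

\subsection{Identities}\label{ss:identities}

Let $m$ be the sum of the rigid trajectories. Let $\Phi$ be the sum of the rigid configurations of type (C), and $\Psi$ that of type (H) or (G). Put
$$W=\sum_y\big(w(y_0)\sharp1_y-w(y_1)\sharp1_y\big)\,,\qquad[m,F]=m\circ F-(-1)^{\ind F}\sum_jF\circ_jm\,.$$
The contributions of all ends of a moduli space add up to zero. So Proposition \ref{prop:signs} gives
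$$m\circ m+\delta m+W=0\,,\qquad[m,\Phi]+\delta\Phi=0\,,\qquad[m,\Psi]+\delta\Psi+\Phi_0-\Phi_1=0\,.$$
In type (H), $\Phi_0$ and $\Phi_1$ are the operations at $r=0$ and $r=1$. In type (G), $\Phi_0$ is the operation of the glued surface at $r=r_0$, and $\Phi_1=\Phi''\circ_j\Phi'$ is the composition of the operations of the two cores.

We define the \textbf{boundary operator} on $C_*(\cD)$ by
$$\partial a=m(a)+\delta a\,.$$
By \eqref{eq:leibniz}, the graded commutator of $\partial$ with the operator defined by $F$ is the operator defined by $[m,F]+\delta F$. The three relations become
\begin{align}
\partial^2a&=\delta^2a-W(a)\,,\label{eq:MC}\\
[\partial,\Phi]&=0\,,\label{eq:chain}\\
[\partial,\Psi]&=\Phi_1-\Phi_0\,.\label{eq:homotopy}
\end{align}

\subsection{Small perturbations}

If $q$ is a maximum of $f$, then $\cS(q)=\{q\}$ and $\cC(q)=\cA_q$. Let $e_q\in\cC(q)$ be the constant capping with the positive orientation of its invertible operator. Then $b\sharp e_q=b$ for all $b\in\cA_q$.

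\begin{lemma}\label{lem:small}
Let $\cD$ be a quantum datum. Fix $I$, and let $K$ be sufficiently small.
\begin{itemize}
\item[(i)] For the disk with no input, $\Phi=\sum e_q$, summed over the maxima of $f$. In particular $\partial\sum e_q=0$.
\item[(ii)] For the strip with $\cD$ at both ends, $\Phi\colon C_*(\cD)\to C_*(\cD)$ is bijective.
\end{itemize}
\end{lemma}
\begin{proof}
By the energy identity, the area of a core is bounded below by a quantity which tends to zero with $K$. By monotonicity, all cores have $\mu\geq0$ when $K$ is small. For $K=0$ the cores with $\mu=0$ are the constant maps. They are regular, because the linearized operator has index $n$ and its kernel consists of constants. By compactness and the implicit function theorem, for small $K$ the cores with $\mu=0$ form a copy of $L$, whose evaluation maps at the punctures are $C^1$-close to the identity.

(i) A rigid configuration with output $q$ and total Maslov index $\mu$ satisfies $n-|q|+\mu=0$. So $q$ is a maximum, $\mu=0$, and the leg contains no strips. There is exactly one core with limit $q$. It is close to the constant map and has the positive orientation. The last statement follows from \eqref{eq:chain}.

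(ii) A rigid configuration from $q$ to $q'$ satisfies $|q'|=|q|+\mu$. If $\mu=0$, the Morse--Smale condition shows that $q=q'$ and that there is exactly one such configuration, representing $1_q$. Hence $\Phi-\id$ strictly raises the Morse index and is nilpotent.
\end{proof}

\section{PSS isomorphisms}\label{s:PSS}

In this section we tensor with $R$ and pass to homology. We use the equality $\partial^2=0$, whose proof in \S\ref{s:square} depends only on \S\ref{s:det} and \S\ref{s:complexes}. Write $H_*(\cD)$ for the homology of $C_*(\cD)\otimes R$.

\subsection{Definition}

\begin{prop}\label{prop:operations}
For $k\geq0$ and regular data $\cD_1,\dots,\cD_k,\cD$ of either kind, there is a canonical map
$$\Phi^{(k)}\colon H_*(\cD_1)\otimes\dots\otimes H_*(\cD_k)\to H_*(\cD)\,.$$
Whenever the data match, $\Phi^{(k)}\circ_j\Phi^{(l)}=\Phi^{(k+l-1)}$.
\end{prop}
\begin{proof}
By \eqref{eq:chain}, the operation of a disk with $k$ inputs descends to homology. The space of conformal structures, ends and perturbation data is connected. So the induced map is independent of these choices, by \eqref{eq:homotopy} in type (H). The composition law is \eqref{eq:homotopy} in type (G).
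\end{proof}

We write $\Phi_\cD^{\cD'}$ for $\Phi^{(1)}$. When $\cD$ is a Floer datum and $\cD'$ is a quantum datum, this is the \textbf{PSS map}. We write $\star$ for $\Phi^{(2)}$ and $1$ for $\Phi^{(0)}$.

\subsection{Properties}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $\Phi_\cD^\cD=\id$. For a Floer datum, use the translation-invariant perturbation datum. Its rigid solutions are the stationary strips, so $\Phi$ is the identity on chains. For a quantum datum, $\Phi_\cD^\cD$ is invertible by Lemma \ref{lem:small}(ii) and idempotent by Proposition \ref{prop:operations}. Hence it is the identity.

Since $\Phi_{\cD'}^{\cD''}\Phi_\cD^{\cD'}=\Phi_\cD^{\cD''}$, all the maps $\Phi_\cD^{\cD'}$ are isomorphisms. They identify the homologies of all Floer data with one module $HF_*(L)$, and those of all quantum data with one module $QH_*(L)$. They also give a canonical isomorphism $\PSS\colon HF_*(L)\to QH_*(L)$.

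The remaining claims are instances of the composition law. Both $\star\circ_1\star$ and $\star\circ_2\star$ equal $\Phi^{(3)}$, so the product is associative. Both $\star\circ_11$ and $\star\circ_21$ equal $\Phi^{(1)}$, so $1$ is a unit. Both $\Phi^{(1)}\circ\star$ and $\star\circ(\Phi^{(1)}\otimes\Phi^{(1)})$ equal $\Phi^{(2)}$, and $\Phi^{(1)}(1)=1$. So the product and the unit are well defined on $HF_*(L)$ and $QH_*(L)$, and $\PSS$ preserves them.
\end{proof}

\section{Boundary operators in the presence of bubbling}\label{s:square}

We now prove that $\partial^2=0$. We express $\partial^2a$ in terms of the arc of the capping $a$. We then show that this expression vanishes, first for arcs which are constant in $L$ and then for all arcs.

\subsection{A formula for $\partial^2$}

Let $\alpha$ be a path in $X$ with good endpoints, starting at $(q,J)$. Decompose $\kappa(\alpha)=\sum_Bb_B$ according to the classes $B\in\pi_2(M,L,q)$. Regard $\partial B$ as a loop in $L\times\{J\}$, and put
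$$\theta(\alpha)=\sum_B\big(\kappa(\partial B)+T_{\partial B}\kappa(\alpha)\big)\cdot b_B\in\cA_q\,.$$
Note that $\theta(\alpha)$ depends only on the point $(q,J)$ and the element $\kappa(\alpha)$.

Let $a$ be an oriented capping with arc $\alpha$. Then $\delta a=\sum_Bb_B\sharp a$, and the arc of $b_B\sharp a$ is the concatenation of $\partial B$ and $\alpha$. By Lemma \ref{lem:kappa}, $\delta^2a=\theta(\alpha)\sharp a$. Since $\alpha$ runs from $y_1$ to $y_0$, equation \eqref{eq:MC} reads
\begin{equation}\label{eq:Theta}
\partial^2a=\Theta(\alpha)\sharp a\,,\qquad\Theta(\alpha)=\theta(\alpha)-T_\alpha w(\alpha(1))+w(\alpha(0))\,.
\end{equation}
This holds for every regular datum of either kind.

\subsection{The wall-crossing formula}

\begin{thm}
For every path $\alpha$ in $X$ with good endpoints,
\begin{equation}\label{eq:wall}
T_\alpha w(\alpha(1))-w(\alpha(0))=\theta(\alpha)\,.
\end{equation}
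Consequently $\partial^2=0$ for all regular Floer and quantum data.
\end{thm}
\begin{proof}
We must show that $\Theta(\alpha)=0$.

Suppose first that $\alpha(t)=(q,J(t))$ with $q$ constant. By Lemma \ref{lem:regular} there is a regular quantum datum with unique maximum $q$, and with $J_1=J(0)$ and $J_0=J(1)$. Since $\cJ$ is contractible, the arc of $e_q$ is homotopic to $\alpha$. By Lemma \ref{lem:small}(i), $\partial e_q=0$. Hence by \eqref{eq:Theta}
$$\Theta(\alpha)=\Theta(\alpha)\sharp e_q=\partial^2e_q=0\,.$$

Now let $\alpha(t)=(q(t),J(t))$ be arbitrary. We may assume that it is smooth and has transverse crossings. Choose an isotopy of $L$, starting at the identity, whose time-$t$ map takes $q(t)$ to $q(0)$. Lift it to $T^*L$ and cut it off in a Weinstein neighborhood. We get a Hamiltonian isotopy $\psi_t$ of $M$ with $\psi_t(L)=L$ and $\psi_t(q(t))=q(0)$. Put
$$\alpha'(t)=(q(0),\psi_{t*}J(t))\,.$$
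This path has good endpoints and $\alpha'(0)=\alpha(0)$. The map $(t,u)\mapsto(t,\psi_t\circ u)$ identifies the equations defining the crossings of $\alpha$ with those for $\alpha'$, and so preserves the orientations $o_u$. Likewise $\psi_1$ takes $w(\alpha(1))$ to $w(\alpha'(1))$.

The map $\cA_{q(t)}\to\cA_{q(0)}$ induced by $\psi_t$ is the transport along the path $s\mapsto\psi_s(q(t))$, $0\leq s\leq t$. The triangle $\psi_s(q(s'))$, $0\leq s\leq s'\leq t$, is a homotopy between this path and the reverse of $q|_{[0,t]}$. So the induced map is $T_{\alpha|_{[0,t]}}$. It follows that
$$\kappa(\alpha')=\kappa(\alpha)\,,\qquad T_{\alpha'}w(\alpha'(1))=T_\alpha w(\alpha(1))\,.$$
Therefore $\theta(\alpha')=\theta(\alpha)$, and $\Theta(\alpha)=\Theta(\alpha')=0$ by the first case.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Examples and computations}\label{s:examples}

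We first prove Theorem \ref{thm:klein}, by listing the disks of Maslov index one and two and showing that the unit is not a boundary. We then prove Theorem \ref{thm:O}.

\subsection{The Klein bottle in $\C P^1\times\C P^1$}\label{ss:klein}

\paragraph{The Lagrangian.}
Define $g\colon\R P^1\to[1/\sqrt3,\sqrt3]$ by $2h(g(r))=h(r)$. Then $L$ is parametrized by
$$(r,\vartheta)\mapsto(re^{i\vartheta},g(r)e^{-2i\vartheta})\,,\qquad(r,\vartheta)\sim(-r,\vartheta+\pi)\,.$$
It is a Klein bottle. It is Lagrangian because it is invariant under the circle action with weights $(1,-2)$ and lies in a level set of the moment map.

Put $r=\tan\phi$, and take a base point $q$ with $0<\phi<\pi/2$. The group $\pi_1(L)=\langle a,b\,|\,a^2b^2\rangle$ acts on the universal cover by
$$a(\phi,\vartheta)=(-\phi,\vartheta-\pi)\,,\qquad b(\phi,\vartheta)=(\pi-\phi,\vartheta+\pi)\,.$$
The elements $ab$ and $ba$ are the translations of $\phi$ by $\mp\pi$.

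The disks $u_a=\{0\}\times\{|y|\leq1/\sqrt3\}$ and $u_b=\{\infty\}\times\{|y|\geq\sqrt3\}$ have boundaries $a$ and $b$, and area $1/4$. Each has tangential Maslov index $2$ and normal Maslov index $-1$, so $\mu=1$. Together with their conjugates and $\pi_2(M)$ they generate $\pi_2(M,L)$. The two factors have area $1$ and $\mu=4$. Hence $\omega=\mu/4$ and $N_L=1$.

\paragraph{The disks.}
We use the standard complex structure. For a disk with $x\equiv0$ or $x\equiv\infty$, the area shows that the only possibilities with $\mu\leq2$ are $u_a$, $u_b$ and their double covers.

Consider any other nonconstant disk. The section $i\,x\partial_x\wedge y\partial_y$ of $\det TM$ is real along $L$. Counting its zeros with multiplicity gives
$$\mu=2\,\#\{\text{interior zeros and poles of $x$ and of $y$}\}+\#\{\text{boundary zeros and poles of }x\}\,.$$
The function $F=x^2y$ is real on the boundary. If $F$ is constant, then $x$ has an interior zero or pole, and $\mu\geq6$. Otherwise $F$ extends by reflection to a nonconstant rational function, so it has a zero and a pole in the closed disk. Thus $\mu\geq2$. Equality means that $x$ has one simple zero and one simple pole, both on the boundary, and that $x$ and $y$ have no other zeros or poles.

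In the case of equality, parametrize the disk by the upper half-plane so that $F=\zeta^2$. Then $x=\zeta e^{k}$ and $y=e^{-2k}$ for a holomorphic function $k$. The boundary condition says that $|y|=g(r(\zeta))$, where $r(\zeta)$ is the solution of $r^2g(r)=\zeta^2$ having the sign of $\zeta$. This determines $k$ up to an imaginary constant. So these disks form one orbit of the circle action. Their boundary evaluation map is the double cover $\R P^1\times S^1\to L$, and their boundaries are homotopic to the circles on which $\vartheta$ is constant.

All the simple disks just found are immersed, with normal Maslov index $-1$ or $0$, and are therefore regular. There are no spheres with $c_1=1$. The wall consists of the two circles $r=0$ and $r=\infty$, and its class is $[a]+[b]\neq0$ in $H_1(L;\Z_2)$. Every other point is good.

From now on we work over $\Z_2$ and remember only the boundaries of cappings, so that $\cA_q$ is replaced by $\Z_2[\pi_1(L,q)]$. The operator $\delta$ inserts the boundary of $u_a$ or $u_b$ at each crossing, and it is a derivation. Each of the loops $a$, $b$ crosses the wall once. We obtain
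$$\delta a=a^2\,,\qquad\delta b=b^2\,,\qquad w=ab+ba\,.$$

\paragraph{A finite quotient.}
Send $a$ and $b$ to two distinct involutions in $GL_2(\Z_2)$, for which we keep the same names. In the matrix algebra $B=M_2(\Z_2)$ we have $a^2=b^2=1$ and $ab+ba=1$. The Maslov index mod $2$ descends to a grading of $B$, with $B_{\rm even}=\langle1,ab\rangle$ and $B_{\rm odd}=\langle a,b\rangle$.

Put $\eta=a+b$. Then $[\eta,a]=[\eta,b]=1$, so $\delta$ descends to the derivation $[\eta,\cdot\,]$ of $B$. Changing the base point along a path $\alpha$ changes $\delta$ by the inner derivation $[\kappa(\alpha),\cdot\,]$, so $\delta$ descends at every point off the wall. The operator $m$ multiplies loops by paths on both sides, so it descends as well.

Take $f$ with one maximum $q$, two saddles and one minimum, in general position with respect to the wall and to the two Maslov two disks through $q$. The quantum complex then has a $\Z_2$-graded quotient $C^0\oplus C^1\oplus C^2$. Here $C^k$ is spanned by the critical points of index $2-k$, with coefficients in the local system $B$, on which $\pi_1(L)$ acts by conjugation. Let $d$ be the Morse differential. The cycle $e_q$ maps to $1\in B=C^0$. It is enough to show that $1$ is not a boundary.

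\paragraph{The boundary operator.}
For $c\in C^1$ and a generic loop $\ell$ at $q$, let $D_c\ell\in B$ be the sum, over the intersections of $\ell$ with the unstable curves of the saddles $x$, of $\ell$ with $c_x$ inserted at the intersection point. If $dc=0$, this defines a derivation $D_c\colon\Z_2[\pi_1(L)]\to B$. For $\xi\in C^0$ we have $D_{d\xi}=[\xi,\cdot\,]$.

Let $J_0=J_1$ be the standard structure, and let $J_t$ be a small generic perturbation of the constant path. We need three counts of trajectories: those with $\mu=1$ from $q$ to $q$, those with $\mu=1$ between saddles, and those with $\mu=2$ from a saddle to $q$. The critical points are off the wall. So as the perturbation tends to zero, the only possible limits are single disks with two distinct marked points, and these are regular. The counts therefore equal the unperturbed ones, which are as follows.
\begin{itemize}
\item No Maslov one disk passes through $q$. Hence $\partial\xi=d\xi+\delta\xi$ for $\xi\in C^0$.
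\item Let $dc=0$. The $C^0$-component of $\partial c$ counts Maslov two disks through $q$ with a second marked point on an unstable curve. So it equals $D_c(w)$.
\item Let $dc=0$, and let $c'$ be the $C^1$-component of $\partial c$. For a saddle $x$, the coefficient $c'_x$ is the sum of $\delta c_x$ and of the elements $D_c(\partial u)$, transported to $x$, over the crossings $u$ of the stable curve of $x$.
\end{itemize}
The closure of the stable curve of $x$ is a loop $\ell=\ell_1\ell_2$ at $q$, divided at $x$, and $D_c\ell=\ell_1c_x\ell_2$. In $\delta D_c\ell+D_c\delta\ell$, the terms $(\delta\ell_1)c_x\ell_2$ and $\ell_1c_x(\delta\ell_2)$ occur twice and cancel. The remaining terms add up to $\ell_1c'_x\ell_2$. So $D_{c'}\ell=[\delta,D_c]\ell$ for these two loops, which generate $\pi_1(L)$.

\paragraph{The unit survives.}
Suppose that $1=\partial(\xi+c+c^{(2)})$, with $\xi\in C^0$, $c\in C^1$ and $c^{(2)}\in C^2$. By parity we may assume that $c^{(2)}$ has coefficients in $B_{\rm odd}$. Since $b+aba=a$ and $a+bab=b$, the coinvariants of $B_{\rm odd}$ vanish. Thus $H^2(L;B_{\rm odd})=0$, and after adding a boundary we may assume that $c^{(2)}=0$.

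The $C^2$-component of the equation gives $dc=0$. With $D=D_c$, the other two components give
$$[\delta,D]=[\xi,\cdot\,]\,,\qquad\delta\xi+D(w)=1\,.$$
The first equality holds on all of $\Z_2[\pi_1(L)]$, because both sides are derivations. Now
$$[\delta,D]a=[\eta,Da]+D(a^2)=[b,Da]\,,\qquad\text{and likewise}\qquad[\delta,D]b=[a,Db]\,.$$
Hence
$$D(w)=[b,Da]+[a,Db]=[\xi,a+b]=\delta\xi\,.$$
This gives $1=0$, a contradiction. Therefore $QH_*(L)\neq0$. A Hamiltonian displacing $L$ would have no chords and would give $HF_*(L)=0$, contradicting Theorem \ref{thm:main}. This proves Theorem \ref{thm:klein}. \qed

\subsection{$U(3)/O(3)$ and assumption (O)}

Identify $\C^6$ with the space of complex symmetric $3\times3$ matrices, and let $L$ be the set of unitary ones. The group $U(3)$ acts unitarily by $Z\mapsto gZg^T$, and $L$ is the orbit of the identity. The tangent space of $L$ at the identity consists of the imaginary symmetric matrices. So $L\cong U(3)/O(3)$ is Lagrangian.

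The determinant $L\to S^1$ is a fibration whose fiber is the Wu manifold $N=SU(3)/SO(3)$. This is a simply connected non-spin five-manifold, whose only nonzero integral homology groups are $H_0=H_5=\Z$ and $H_2=\Z_2$. The monodromy is multiplication by a cube root of unity. This is the action of a central element of the connected group $SU(3)$, so $L\cong S^1\times N$.

The group $\pi_2(\C^6,L)\cong\pi_1(L)\cong\Z$ is generated by the holomorphic disk $z\mapsto\operatorname{diag}(z,1,1)$. Along its boundary the tangent spaces of $L$ are moved by $\operatorname{diag}(z^{1/2},1,1)$, which acts on $\C^6$ with weights $1,\frac12,\frac12,0,0,0$. So its Maslov index is $4$, and $L$ is monotone with $N_L=4$.

Rescale $L$ into a small Darboux ball in $T^{12}$. It becomes displaceable. Since the torus is aspherical, $\pi_2(M,L)$ is unchanged, and $L$ is still monotone with $N_L=4$. Assumption \textbf{(O)} fails, because $\pi_3(M,L)\to\pi_2(L)$ is onto and $N$ is not spin.

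Consider a complex of quantum type over a ring $R$ with $2\neq0$. Filter it by $j=\mu(A)/4$; the filtration is finite in each degree. Put $k=6-|q|$. We get a spectral sequence converging to the homology, with
$$E_1^{k,j}=H^k(L;\mathcal E_j)\,,\qquad d_r\colon E_r^{k,j}\to E_r^{k+1-4r,\,j+r}\,.$$
Here the $\mathcal E_j$ are rank one local systems, and $\mathcal E_0$ is trivial. All differentials leaving $E^{0,0}_1=R$ vanish for degree reasons. Since $\dim L=6$, the only differential which can enter it is
$$d_1\colon H^3(L;\mathcal E_{-1})\to R\,.$$
Every local system on $L$ is pulled back from $S^1$. The cellular cochain complex of $N$ is homotopy equivalent to the sum of $\Z$ in degree $0$, $\Z$ in degree $5$, and $\Z\xrightarrow{2}\Z$ in degrees $2$ and $3$. Only the last summand contributes to $H^3(L;\mathcal E_{-1})$, and multiplication by $2$ is null-homotopic on it. So the image of $d_1$ is annihilated by $2$, and it does not contain $1\in R$. Hence $E_\infty^{0,0}\neq0$, which proves Theorem \ref{thm:O}. \qed

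\end{document}
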